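\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{thm}[lem]{Theorem}
\newtheorem{rem}[lem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\BB}{\mathcal{B}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\ind}{ind}

\begin{document}

\title[Mean field equations for all parameters]{Existence for All Parameters for the Mean Field Equation with Arbitrarily Signed Vortices of Variable Intensity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the mean field equations of equilibrium turbulence for vortices of both signs, with intensities distributed according to a compactly supported law. For vortices of equal strength, general existence theorems have to exclude the critical parameters. We prove that this restriction disappears when the extreme intensities are not isolated in the support of the law, for example when the law has a density. Neri's equation is then solvable on every closed orientable surface, for every positive weight and every value of the parameter. The two-parameter equation is solvable for all parameters whenever the surface is not simply connected. The main step shows that every blow-up sequence, including towers and clusters of both signs, reaches its limiting mass strictly from above. For symmetric laws we also obtain a number of solutions that grows linearly in the parameter, with no genericity assumption.
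\end{abstract}

\maketitle

\section{Introduction}

Let $(\Sigma,g)$ be a compact connected oriented surface of area one. This paper concerns the equation
\begin{equation}\label{N}
-\Delta_g u=\rho\,\frac{\int\alpha\,h\,e^{\alpha u}\,d\PP(\alpha)}{\int_\Sigma\int h\,e^{\alpha u}\,d\PP(\alpha)\,dV_g}-c_u
\end{equation}
and its two-parameter version
\begin{equation}\label{T}
-\Delta_g u=\rho_1\frac{\int\alpha\,h_1e^{\alpha u}\,d\PP_1(\alpha)}{\int_\Sigma\int h_1e^{\alpha u}\,d\PP_1(\alpha)\,dV_g}
-\rho_2\frac{\int\alpha\,h_2e^{-\alpha u}\,d\PP_2(\alpha)}{\int_\Sigma\int h_2e^{-\alpha u}\,d\PP_2(\alpha)\,dV_g}-c_u .
\end{equation}
The parameters are positive, and the weights $h,h_1,h_2$ are smooth positive functions of $(x,\alpha)\in\Sigma\times\R$. The laws are compactly supported probability measures different from $\delta_0$, with $\PP$ on $\R$ and $\PP_1,\PP_2$ on $[0,\infty)$. If $\Sigma$ is closed, $c_u$ is the constant that gives the right-hand side zero average, and we work in $X=\{u\in H^1(\Sigma):\int_\Sigma u\,dV_g=0\}$. If $\Sigma$ has a boundary, then $c_u=0$ and $X=H^1_0(\Sigma)$.

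These equations come from Onsager's statistical theory of point vortices: $u$ is the stream function, $\alpha$ the intensity of a vortex and $-\rho$ the inverse temperature. Neri \cite{neri} derived \eqref{N} for vortices with random intensities of arbitrary sign. In \eqref{T} the numbers of positive and negative vortices are prescribed separately. For $\PP_1=\PP_2=\delta_1$ it is the equation of Joyce and Montgomery \cite{jm},
\begin{equation}\label{SG}
-\Delta_g u=\rho_1\frac{h_1e^{u}}{\int_\Sigma h_1e^{u}\,dV_g}-\rho_2\frac{h_2e^{-u}}{\int_\Sigma h_2e^{-u}\,dV_g}-c_u .
\end{equation}

To treat \eqref{N} and \eqref{T} together, we give the data of \eqref{N} the index $1$; sums over $i$ then have a single term. Let $Z_i(u)$ denote the denominators. The solutions are the critical points on $X$ of
\[
I(u)=\frac12\int_\Sigma|\nabla_g u|^2\,dV_g-\sum_i\rho_i\log Z_i(u).
\]
This functional is unbounded from below for large parameters, and solutions can blow up at certain \emph{critical} values of them.

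\smallskip

For $\PP=\delta_1$ the critical values are the multiples of $8\pi$. Away from them, solutions exist on every closed surface by the work of Chen and Lin \cite{chen-lin} and Djadli \cite{djadli}. At the critical values the existence theorems require conditions on $h$ and on the curvature \cite{djlw,chen-lin}. Some condition is necessary: by Kazdan and Warner \cite{kw}, there is no solution on the round sphere for $\rho=8\pi$ and $h=2+x_3$.

For \eqref{SG} on closed surfaces, Jevnikar \cite{jev} proved existence when $\rho_1,\rho_2\in(8\pi,16\pi)$. Battaglia, Jevnikar, Malchiodi and Ruiz \cite{bjmr} treated all $\rho_1,\rho_2\notin8\pi\mathbb N$ in positive genus. Compactness and degree theory for these parameters are developed in \cite{jwyz,jwy1,jwy2,jev2}. The results at critical values again need geometric hypotheses, see \cite{zhou,fjm}.

Less is known for general laws. Ricciardi and Zecca \cite{rz} proved mass quantization and constructed min-max solutions of \eqref{N} when $\PP$ is supported in $[0,1]$ and has an atom at $1$. De Marchis and Ricciardi \cite{dmr} solved \eqref{N} on non simply connected domains for arbitrary positive intensities, provided $\rho$ avoids a discrete set. When both signs are present, bubbles of opposite signs can form towers and clusters at a single point.

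\smallskip

Our purpose is to show that critical values are no obstacle to existence once the intensities are dispersed, however slightly, and that this holds for arbitrary signs. Define the extreme intensities by
\[
\begin{array}{lll}
a=\max\supp\PP, & b=\max\{0,-\min\supp\PP\} & \text{for \eqref{N}},\\[2pt]
a=\max\supp\PP_1, & b=\max\supp\PP_2 & \text{for \eqref{T}}.
\end{array}
\]
In \eqref{N} we assume $a\ge b$, as we may after changing the sign of $u$. Then $a>0$. Our hypothesis is the following.

\smallskip
\begin{itemize}
\item[(H)] For \eqref{N}: $a$ is not an isolated point of $\supp\PP$, and neither is $-b$ if $b>0$. For \eqref{T}: $a$ is not isolated in $\supp\PP_1$ and $b$ is not isolated in $\supp\PP_2$.
\end{itemize}
\smallskip

\noindent All laws without atoms satisfy (H), but atoms are allowed. The main results are these.

\begin{thm}\label{mainN}
Assume \emph{(H)}. If $\Sigma$ is not a topological disc, then \eqref{N} has a solution for every $\rho>0$. If $a=b$, this holds for discs as well.
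\end{thm}

\begin{thm}\label{mainT}
Assume \emph{(H)}. If $\Sigma$ is not simply connected, then \eqref{T} has a solution for all $\rho_1,\rho_2>0$. If $\Sigma$ is a sphere and $a=b=1$, it has a solution whenever $\min\{\rho_1,\rho_2\}\le8\pi$, or $\rho_1,\rho_2\in(8k\pi,8(k+1)\pi]$ for some $k\in\mathbb N$.
\end{thm}

There is no condition on the metric or on the weights. Both theorems rest on the next one, where $\CC\subset(0,\infty)$ is an explicit locally finite set, defined in Section \ref{s3}. For each of the two equations it depends only on $a$ and $b$.

\begin{thm}\label{comp}
Let $u_n$ solve \eqref{N} or \eqref{T} with parameters $\rho_{i,n}\to\rho_i>0$, and suppose that $\|u_n\|_\infty\to\infty$. Then there is an index $i$ with $\rho_i\in\CC$. If \emph{(H)} holds, then moreover $\rho_{i,n}>\rho_i$ along a subsequence.
\end{thm}

Thus, under (H), the solution set is compact for every value of the parameters, and solutions stay compact as the parameters increase to any limit. For arbitrary laws, our proofs give the conclusions of Theorems \ref{mainN} and \ref{mainT} whenever no parameter lies in $\CC$.

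With constant weights, $u=0$ is a solution if $\Sigma$ is closed or the vortex system is neutral. In that case one looks for other solutions. Let $\beta(k)$ be the number of ones in the binary expansion of $k$.

\begin{thm}\label{mult}
Let all the weights be equal to $1$, let $a=1$, and let $\rho\in(8k\pi,8(k+1)\pi]$ with $k\ge1$. Assume that \emph{(H)} holds or that $\rho\notin\CC$. Let $j$ be the number of eigenvalues of $-\Delta_g$ on $X$, with multiplicity, that do not exceed $\sum_i\rho_i\int\alpha^2\,d\PP_i$.
\begin{itemize}
\item[(i)] If $\Sigma$ is closed and $j<3k$, then \eqref{N} has a nonzero solution.
\item[(ii)] If $\PP$ is even, then \eqref{N} has at least $2k-\beta(k)-j$ pairs $\pm u$ of nonzero solutions.
\item[(iii)] If $\PP_1=\PP_2$ and $\rho_1=\rho_2=\rho$, then \eqref{T} has at least $4k-\beta(k)-1-j$ such pairs.
\end{itemize}
\end{thm}

By Weyl's law, (i) applies to all large $\rho$. Under (H) we have $\int\alpha^2d\PP<1$, and (ii) gives at least
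\[
\Bigl(1-\int\alpha^2\,d\PP+o(1)\Bigr)\frac{\rho}{4\pi}
\]
pairs as $\rho\to\infty$, on every surface and every smooth bounded planar domain. Part (iii) also has content for the neutral equation \eqref{SG} itself. On a planar domain satisfying the two-term Weyl law \cite{ivrii}, such as a round disc, it gives at least $\bigl(|\partial\Sigma|/4\pi+o(1)\bigr)\sqrt{2\rho}$ pairs for $\rho\notin\CC$.

\begin{rem}
The Kazdan--Warner example shows that \emph{(H)} cannot be dropped from Theorem \ref{mainN}. A restriction on discs is also needed: on a round disc with $h=1$ and $\supp\PP\subset[\alpha_0,a]$, $\alpha_0>0$, the Pohozaev identity forces $\rho\le8\pi/\alpha_0^2$. We do not treat \eqref{T} on the sphere outside the stated range, and we make no claim about \eqref{SG} at critical parameters.
\end{rem}

We now describe the method. Given a blow-up sequence, put $L=\log(2+\sum_iZ_i)$. We cut $\Sigma$ along a level set $\{u=T\}$ with $T$ comparable to $L$. For a good choice of $T$ this set consists of finitely many small curves, possibly nested, and on each curve a Pohozaev relation holds up to an error $e^{-\eta L}$. Each region between the curves carries vortices of essentially one sign. The relations then form a recursion on a finite tree. It is monotone in the \emph{defect} of each region, which measures how far the intensities there fall short of the extreme one. The defects tend to zero, which gives $\rho_i\in\CC$. Under (H) one of them decays more slowly than any exponential in $L$, so it dominates all the errors. No classification of bubbles and no description of their relative positions is needed.

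Reaching a critical value from the side on which blow-up cannot occur is an idea of Chen and Lin \cite{chen-lin}, for whom that side depends on the geometry. The closest precedent for a side independent of the geometry is the work of De Marchis, Malchiodi, Martinazzi and Thizy \cite{dmmt} on positive critical points of Moser--Trudinger functionals. For the existence part we use the barycenter and join constructions of \cite{dm,djadli,bjmr}, a variant of Lucia's deformation lemma \cite{lucia}, and Borsuk's theorem as in \cite{jev2}. The counts in Theorem \ref{mult} come from a theorem of Cohen and Handel \cite{ch} on configuration spaces.

\section{Notations and preliminaries}

We write $\|u\|^2=\int_\Sigma|\nabla_gu|^2dV_g$, and $f(E)=\int_Ef\,dV_g$ for a density $f$. The ball of center $p$ and radius $r$ is $B_p(r)$. The letters $c,C$ denote positive constants that may change from line to line. Along a sequence of solutions they may depend on the sequence, but not on $n$. We usually omit the index $n$, and we pass to subsequences freely.

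Set
\[
F_1(x,t)=\int h_1e^{\alpha t}\,d\PP_1(\alpha),\qquad F_2(x,t)=\int h_2e^{-\alpha t}\,d\PP_2(\alpha).
\]
Let $F_+=F_1$. Let $F_-=F_1$ for \eqref{N} and $F_-=F_2$ for \eqref{T}. Statements about $F_-$ are to be ignored when $b=0$.

\begin{lem}\label{struct}
The following hold uniformly in $x$.
\begin{itemize}
\item[(F1)] $c\le F_i(x,0)\le C$, $|\nabla_xF_i|\le CF_i$ and $-bF_i\le\partial_tF_i\le aF_i$. For \eqref{T}, also $\partial_tF_1\ge0\ge\partial_tF_2$.
\item[(F2)] $\partial_tF_+/F_+\to a$ as $t\to+\infty$, and $\partial_tF_-/F_-\to-b$ as $t\to-\infty$.
\item[(F3)] If \emph{(H)} holds, then for every $\varepsilon>0$
\[
a-\frac{\partial_tF_+}{F_+}\ge c_\varepsilon e^{-\varepsilon t}\quad(t\ge0),\qquad
b+\frac{\partial_tF_-}{F_-}\ge c_\varepsilon e^{-\varepsilon|t|}\quad(t\le0).
\]
\end{itemize}
\end{lem}

\begin{proof}
Property (F1) is immediate. The ratio $\partial_tF_+/F_+$ is the mean of $\alpha$ for the probability proportional to $h_1e^{\alpha t}d\PP_1$, which concentrates at $a$ as $t\to+\infty$. This gives (F2). Under (H), some compact subset of $(a-\varepsilon,a)$ has positive measure. Hence $aF_+-\partial_tF_+\ge c_\varepsilon e^{(a-\varepsilon)t}$ for $t\ge0$, while $F_+\le Ce^{at}$. The function $F_-$ is treated in the same way.
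\end{proof}

Our blow-up analysis uses only these properties, so the $F_i$ may depend on $n$ as long as the properties hold uniformly. By (F1) and (F2), for small $\varepsilon>0$ and all $t\in\R$,
\begin{equation}\label{lower}
F_i\ge ce^{-C|t|},\qquad F_++1\ge c_\varepsilon e^{(a-\varepsilon)t},\qquad F_-+1\ge c_\varepsilon e^{-(b-\varepsilon)t}.
\end{equation}

For a solution $u$, define the number densities and the vorticity by
\[
\mu_i=\rho_i\frac{F_i(x,u)}{Z_i},\qquad\mu=\sum_i\mu_i,\qquad\nu=\sum_i\rho_i\frac{\partial_tF_i(x,u)}{Z_i}.
\]
Then $\mu_i(\Sigma)=\rho_i$ and $-b\mu\le\nu\le a\mu$. Moreover
\begin{equation}\label{basic}
-\Delta_gu=\nu-c_u,\qquad|\nu|\le C\mu,\qquad|\nabla\mu-\nu\nabla u|\le C\mu .
\end{equation}

If $\partial\Sigma\ne\emptyset$, we may assume in the blow-up analysis that $g$ is a product near the boundary, because a conformal factor can be absorbed into the weights. We then extend $u$ and $\nu$ to the double of $\Sigma$ as odd functions, and $\mu$ as an even Lipschitz function. The relations \eqref{basic} remain valid. Let $\widehat\Sigma$ be the double in this case, and $\widehat\Sigma=\Sigma$ otherwise.

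On $\widehat\Sigma$ we have $u(x)=\int G(x,y)\nu(y)\,dV_g(y)$, where $G$ is the Green function. In isothermal coordinates, $G+\frac1{2\pi}\log|x-y|$ is smooth. We take balls of radius less than a small fixed $r_0$ in such coordinates, normalized at the center; they differ from geodesic balls by a factor $1+O(r)$, which plays no role. The representation formula gives $\|u\|_{L^1}\le C$, so $Z_i\ge c$ by \eqref{lower} and Jensen's inequality. It also gives
\begin{equation}\label{green}
\|u\|_\infty\le C\log(2+\|\mu\|_\infty),\qquad|\nabla u(x)|\le C\Bigl(\frac1t+t\sup_{B_x(t)}\mu\Bigr)\quad(t>0),
\end{equation}
and, for the mean $\bar u_p(r)$ of $u$ on $\partial B_p(r)$,
\begin{equation}\label{mean}
\bar u_p(r)=\frac1{2\pi}\int_r^{r_0}\nu\bigl(B_p(t)\bigr)\frac{dt}t+O(1).
\end{equation}

We need a quantitative form of the mass relation of Ohtsuka and Suzuki \cite{os}. We prove it by their symmetrization argument.

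\begin{lem}\label{poho}
For $p\in\widehat\Sigma$, $R\ge4$ and $Rr\le r_0$,
\[
\bigl|\nu(B_p(r))^2-8\pi\mu(B_p(r))\bigr|\le C\Bigl(\mu\bigl(B_p(Rr)\setminus B_p(r)\bigr)+\frac1R\Bigr).
\]
\end{lem}

\begin{proof}
In coordinates centered at $p$, let $W(x)=\chi(|x|/r)\,x$, where $\chi=1$ on $[0,1]$ and $\chi=0$ on $[2,\infty)$. Integrating the last relation in \eqref{basic} against $W$ gives
\[
\int\mu\,\mathrm{div}_gW\,dV_g+\frac12\iint K(x,y)\,\nu(x)\nu(y)\,dV_g\,dV_g=O(r),
\]
where $K=W(x)\cdot\nabla_xG+W(y)\cdot\nabla_yG$. In the chart,
\[
K(x,y)=-\frac1{2\pi}\,\frac{(W(x)-W(y))\cdot(x-y)}{|x-y|^2}+O(r).
\]
Thus $K$ and $\mathrm{div}_gW$ are uniformly bounded. On $B_p(r)$ they equal $-\frac1{2\pi}+O(r)$ and $2+O(r)$. If one of $x,y$ lies outside $B_p(Rr)$, then $K=O(1/R)$. The remaining part of each integral is bounded by a constant times the $\mu$-mass of the annulus.
\end{proof}

The next lemma is the usual selection of bubbling points, see for example \cite{jwy1}.

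\begin{lem}\label{select}
Suppose that $\|\mu\|_\infty\to\infty$. Along a subsequence there is a fixed number of points $x_1,\dots,x_N\in\widehat\Sigma$, depending on $n$, with the following properties. The point $x_1\in\Sigma$ is a maximum point of $\mu$. The numbers $\delta_j=\mu(x_j)^{-1/2}$ tend to zero, and $\mu\ge c\delta_j^{-2}$ on $B_{x_j}(\delta_j)$. With $r(x)=\min_jd(x,x_j)$,
\begin{equation}\label{harnack}
r(x)^2\mu(x)+r(x)|\nabla u(x)|\le C\quad\text{on }\widehat\Sigma .
\end{equation}
\end{lem}

\begin{proof}
Let $\delta=\mu(y)^{-1/2}$, and suppose that $\mu\le4\mu(y)$ on $B_y(4\delta)$. By \eqref{green} and \eqref{basic}, $|\nabla\log\mu|\le C/\delta$ on $B_y(\delta)$. Hence $\mu\ge c\delta^{-2}$ there, and $\mu(B_y(\delta))\ge c$. This applies to $x_1$.

Once $x_1,\dots,x_j$ are chosen, define $r$ using these points. If $\max r^2\mu\to\infty$, let $x_{j+1}$ attain this maximum. Then $\mu\le4\mu(x_{j+1})$ on the ball around $x_{j+1}$ of radius $r(x_{j+1})/2\gg\delta_{j+1}$, so the first observation applies. The ball $B_{x_{j+1}}(\delta_{j+1})$ is disjoint from the earlier ones, since $r^2\mu$ diverges on it and is bounded on them. The total mass is bounded, so the process stops. The gradient bound follows from \eqref{green} with $t=r(x)/2$.
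\end{proof}

Finally, let $\BB_k(Y)$ be the set of probability measures on $Y$ supported on at most $k$ points, with $\BB_0(Y)=\emptyset$. Distances between measures are taken in the Kantorovich--Rubinstein metric. We recall the improved Moser--Trudinger inequality and some topological facts.

\begin{prop}[\cite{chen-li,dm,djadli,bjmr}]\label{known}
\emph{(a)} Let $k\ge0$ and $\varepsilon,\delta>0$. If $v\in H^1(\Sigma)$ and $e^v/\int_\Sigma e^v\,dV_g$ has distance at least $\delta$ from $\BB_k(\Sigma)$, then
\[
\log\int_\Sigma e^v\,dV_g\le\frac{1+\varepsilon}{16\pi(k+1)}\|v\|^2+\int_\Sigma v\,dV_g+C_{k,\varepsilon,\delta}.
\]
The distance condition is void for $k=0$. If $\partial\Sigma\neq\emptyset$, we require $v\in H^1_0(\Sigma)$.

\emph{(b)} Let $k\ge1$. Then $\BB_k(S^1)$ is homeomorphic to $S^{2k-1}$. If $\Sigma$ is closed, then $\BB_k(\Sigma)$ is a neighborhood retract in the probability measures, and $H_{3k-1}(\BB_k(\Sigma);\mathbb Z_2)\ne0$.
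\end{prop}

The boundary case of (a) follows from the closed case by extending $v$ by zero to $\widehat\Sigma$.

\section{One-sided compactness}\label{s3}

We first define $\CC$. For $\gamma>0$ and $p_1,\dots,p_m>0$, with $m\ge0$, let $P_\gamma(p_1,\dots,p_m)$ be the positive root $p$ of
\begin{equation}\label{rec0}
p^2-\frac{8\pi}\gamma p=\sum_{l=1}^m\Bigl(p_l^2+\frac{8\pi}\gamma p_l\Bigr).
\end{equation}
Let $Q_+,Q_-$ be the smallest sets such that $P_a$ sends finite lists in $Q_-$ to $Q_+$, and $P_b$ sends finite lists in $Q_+$ to $Q_-$. If $b=0$, put $Q_-=\emptyset$. Write $Q=Q_+\cup Q_-$. Then $\CC$ is the set of nonempty finite sums of the numbers
\[
\frac{p^2}{8\pi}\quad\text{for \eqref{N}},\qquad\qquad\frac pa\ \text{ and }\ \frac pb\quad\text{for \eqref{T}},\qquad\qquad p\in Q .
\]

Each $p\in Q$ is computed from a finite rooted tree. With $p_*=8\pi/\max\{a,b\}$, equation \eqref{rec0} gives $p\ge p_*$ and $p^2\ge p_*^2+\sum p_l^2$. So the tree has at most $p^2/p_*^2$ vertices, and $\CC$ is locally finite. The set $\CC$ contains the positive multiples of $8\pi/a^2$, and for \eqref{T} also those of $8\pi/b^2$. If $b=0$, it consists exactly of the former.

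\smallskip

Let now $u=u_n$ be as in Theorem \ref{comp}. By \eqref{green}, $\|\mu\|_\infty\to\infty$, so Lemma \ref{select} applies. For \eqref{T} we may assume $Z_1\ge Z_2$, after exchanging the indices and the sign of $u$. Put
\[
L=\log\Bigl(2+\sum_iZ_i\Bigr).
\]
Then $Z_1\ge ce^L$, and (F1) gives
\begin{equation}\label{small}
\begin{array}{ll}
\mu\le Ce^{-L/2}\ \text{ on }\{|u|\le L/2a\} & \text{for \eqref{N}},\\[3pt]
\mu_1\le Ce^{-L/2}\ \text{ on }\{u\le L/2a\},\quad\mu_2\le C_M\ \text{ on }\{u\ge-M\} & \text{for \eqref{T}},
\end{array}
\end{equation}
for every $M\ge0$. We begin by showing that $L$ controls the height of $u$.

\begin{lem}\label{height}
We have $L\to\infty$ and $\|u\|_\infty\le CL$.
\end{lem}

\begin{proof}
Let $S=\log(1/\delta_1)\to\infty$. By \eqref{green} it suffices to prove $S\le CL$. Suppose instead that $L/S\to0$, and write $B^s=B_{x_1}(e^{-sS})$ for $0<s<1$. By Helly's theorem, $\mu(B^s)\to m(s)$ and $\nu(B^s)\to q(s)$, where $m$ is monotone and $q$ has bounded variation. Lemma \ref{select} gives $m\ge c$. At a continuity point $s$ of $m$, apply Lemma \ref{poho} with $R=e^{\varepsilon S}$ and let $\varepsilon\to0$. We obtain
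\begin{equation}\label{qm}
q(s)^2=8\pi m(s)\ge c .
\end{equation}

If there is a boundary, we may assume that $S^{-1}\log(1/d(x_1,\partial\Sigma))\to s_0\in[0,\infty]$. Suppose that $s_0>0$, and take a continuity point $s<s_0$. For small $\varepsilon>0$ there is a reflection-invariant ball between $B^{s+\varepsilon}$ and $B^s$. The integral of $\nu$ over it vanishes, so $q(s)=0$, contrary to \eqref{qm}. Hence $s_0=0$, and each $B^s$ lies in $\Sigma$ for large $n$.

In all cases, therefore, $-bm\le q\le am$. Together with \eqref{qm}, this shows that
\begin{equation}\label{slope}
q(0+)\ge\frac{8\pi}a,\qquad\text{or}\qquad b>0\ \text{ and }\ q(0+)\le-\frac{8\pi}b .
\end{equation}
By \eqref{mean}, the average of $u/S$ over $B^s$ tends to $U(s)=\frac1{2\pi}\int_0^sq$. Jensen's inequality on $B^s$, \eqref{lower} and $L/S\to0$ give $aU(s)\le2s$ and $-bU(s)\le2s$. As $s\to0$, this contradicts \eqref{slope}.
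\end{proof}

We next choose where to cut. Given $T>0$, the \emph{cutting levels} are $T$ and $-T$ for \eqref{N}, and $T$ alone for \eqref{T}.

\begin{lem}\label{cut}
There are $\eta>0$ and $T=T_n\in[L/8a,L/4a]$ such that the following holds for large $n$. Each cutting level $\tau$ is a regular value of $u|_\Sigma$. Each component of $\{u=\tau\}\subset\Sigma$ bounds a disc $D\subset\Sigma$ of diameter at most $Ce^{-\eta L}$, and
\begin{equation}\label{disc}
\mu(D)\ge c,\qquad\nu(D)^2=8\pi\mu(D)+O(e^{-\eta L}).
\end{equation}
Just inside $\partial D$, the function $u-\tau$ has the sign of $\nu(D)$.
\end{lem}

\begin{proof}
Consider the numbers $t_{jl}=\bar u_{x_j}(|x_j-x_l|)$, for the pairs with $0<|x_j-x_l|<r_0$. There are at most $N^2$ of them. So we can choose $T$ in the stated interval with $|\pm T-t_{jl}|\ge cL$ for all these pairs.

Let $x\in\Sigma$ satisfy $u(x)=\tau$. By \eqref{harnack} and Green's formula, $u$ is bounded where $r(\cdot)$ is bounded below, so $r(x)\to0$. Use coordinates centered at the nearest point $x_j$, and put $r=|x|$. By \eqref{small}, $\mu(x)\le C$, so $r\ge\delta_j$ and $\mu(B_{x_j}(r))\ge c$. Moreover
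\[
u(x)-\bar u_{x_j}(r)=\frac1{2\pi}\int_{|y|<r_0}\log\frac{\max\{|y|,r\}}{|x-y|}\,\nu(y)\,dV_g+O(1)=O(1).
\]
Indeed, the logarithm is bounded outside $B_x(r/2)$, and $|\nu|\le Cr^{-2}$ inside. By \eqref{mean}, the means $\bar u_{x_j}$ at radii $r$ and $r'$ differ by at most $C|\log(r/r')|+C$. The choice of $T$ therefore yields $c_1>0$, independent of $x$, such that
\[
r\le e^{-c_1L},\qquad\Bigl|\log\frac r{d(x_j,x_l)}\Bigr|\ge c_1L\quad\text{for all }l\ne j .
\]

Let $R=e^{\eta L}$ with $\eta<c_1/2$, and let $A=\{r/R\le|y|\le Rr\}$. On $A$, \eqref{harnack} gives $|\nabla u(y)|\le C/|y|$. Hence $|u-\tau|\le C\eta L+C\le L/16a$ on $A$, provided $\eta$ is small. In particular $u\ne0$ on $A$, so $A$ and the ball it encloses lie in the interior of $\Sigma$. By \eqref{small}, $\mu\le C$ on $A$, and so $\mu(A)\le C/R$.

Put $q=\nu(B_{x_j}(r/R))$. Lemma \ref{poho} gives
\[
q^2=8\pi\mu\bigl(B_{x_j}(r/R)\bigr)+O(1/R),
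\]
so $|q|\ge c$. Split Green's formula into the integrals over the inner ball, over $A$, and over the rest. This gives
\[
\nabla u(y)=-\frac q{2\pi}\frac y{|y|^2}+O\Bigl(\frac1{Rr}\Bigr)\qquad\text{for }r/2\le|y|\le2r .
\]
Thus $u=\tau+o(1)$ on $|y|=r$, and $u$ crosses the level $\tau$ exactly once, transversally, along each ray of this last annulus. The component of $\{u=\tau\}$ through $x$ is a closed curve in $A$ surrounding $x_j$. All the assertions follow.
\end{proof}

Decreasing $\eta$, we assume $\eta\le\frac12$. Any two of the discs are nested or disjoint. For a disc $D$ of level $\tau$, let $D_1,\dots,D_m$ be the maximal discs \emph{of the same level} strictly contained in $D$. We call them the children of $D$, and we set
\[
\Omega_D=D\setminus\bigcup_l\overline{D_l},\qquad p_D=|\nu(D)| .
\]
The function $u-\tau$ has constant sign on $\Omega_D$, and we call $D$ positive or negative accordingly. This is also the sign of $\nu(D)$, and the children have the opposite sign. If $b=0$, there are no negative discs. Put $\gamma_D=a$ for positive discs and $\gamma_D=b$ for negative ones. The \emph{defect} of $D$ is
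\[
\theta_D=\mu(\Omega_D)-\frac{|\nu(\Omega_D)|}{\gamma_D}.
\]

\begin{prop}\label{tree}
Along a subsequence, the number of discs, their signs and their nesting do not depend on $n$. For each disc $D$ there is $p_D^0\in Q$ such that
\[
0\le\theta_D\to0,\qquad p_D\to p_D^0,\qquad p_D\ge p_D^0+c\,\theta_D-Ce^{-\eta L}.
\]
If \emph{(H)} holds and $D$ is contained in no other disc, then $e^{\eta L}\theta_D\to\infty$.
\end{prop}

\begin{proof}
Since the signs alternate, $\nu(\Omega_D)$ has the sign of $D$, and $|\nu(\Omega_D)|=p_D+\sum_lp_{D_l}$. The bounds $-b\mu\le\nu\le a\mu$ give $\theta_D\ge0$, and we have
\begin{equation}\label{region}
\mu(\Omega_D)=\frac1{\gamma_D}\Bigl(p_D+\sum_lp_{D_l}\Bigr)+\theta_D\ge c .
\end{equation}
The regions of one level are disjoint, so their number is bounded. This proves the first assertion.

By (F2) and \eqref{small}, for every $\varepsilon>0$ and large $n$ we have $a\mu-\nu\le\varepsilon\mu+C_\varepsilon$ on positive regions, and $b\mu+\nu\le\varepsilon\mu+C_\varepsilon$ on negative regions. For example, consider a negative region for \eqref{T}. There $\mu_1$ is bounded, $\mu_2$ is bounded where $u\ge-M$, and $b+\partial_tF_2/F_2\le\varepsilon$ where $u\le-M$, if $M$ is large. The areas of the regions tend to zero, so $\theta_D\to0$.

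Now insert $\mu(\Omega_D)=\mu(D)-\sum_l\mu(D_l)$ and \eqref{disc} into \eqref{region}. The result is
\begin{equation}\label{rec}
p_D^2-\frac{8\pi}{\gamma_D}p_D=\sum_l\Bigl(p_{D_l}^2+\frac{8\pi}{\gamma_D}p_{D_l}\Bigr)+8\pi\theta_D+O(e^{-\eta L}).
\end{equation}
Call the right-hand side $t$, so that $-o(1)\le t\le C$. Since $p_D\ge c$, it is the larger root:
\[
p_D=\frac{4\pi}{\gamma_D}+\sqrt{\frac{16\pi^2}{\gamma_D^2}+t}\,.
\]
On this range of $t$, the derivative of the last expression lies between two positive constants. Define $p^0_D=P_{\gamma_D}(p^0_{D_1},\dots,p^0_{D_m})$, starting from the innermost discs. The convergence of $p_D$ and its lower bound follow by induction.

Finally, the complement of all the discs is connected and has area $1-o(1)$. It therefore contains a point where $|u|\le C$. It follows that
\begin{equation}\label{outside}
|u|<T\ \text{ for \eqref{N}},\qquad u<T\ \text{ for \eqref{T}},\qquad\text{outside the closed discs.}
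\end{equation}
So an outermost disc $D$ is either positive of level $T$, or negative of level $-T$. In both cases $u$ has the sign of $D$ on $\Omega_D$. By (F3), Lemma \ref{height} and \eqref{region},
\[
\theta_D\ge c_\varepsilon\int_{\Omega_D}e^{-\varepsilon|u|}\mu\,dV_g\ge c_\varepsilon e^{-C\varepsilon L},
\]
with $C$ independent of $\varepsilon$. It remains to choose $C\varepsilon<\eta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{comp}]
Since $\rho_1>0$, \eqref{small} and \eqref{outside} show that there is at least one disc. For \eqref{N}, the same two facts and \eqref{disc} give
\[
\rho_{1,n}=\sum_{D\text{ outermost}}\frac{p_D^2}{8\pi}+O(e^{-\eta L}).
\]
For \eqref{T}, the set $\{u>T\}$ is the union of the positive regions. By \eqref{small}, the mass of $\mu_1$ outside this set and the mass of $\mu_2$ inside it are both $O(e^{-\eta L})$. Every negative disc is the child of exactly one positive disc. Summing \eqref{region} over the positive discs, we get
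\[
\rho_{1,n}=\frac1a\sum_{D}p_D+\sum_{D\text{ positive}}\theta_D+O(e^{-\eta L}).
\]
In both cases Proposition \ref{tree} shows that $\rho_1\in\CC$, and that
\[
\rho_{1,n}-\rho_1\ge c\,\theta_D-Ce^{-\eta L}
\]
for any outermost disc $D$. Under (H), the right-hand side is positive for large $n$.
\end{proof}

\section{Min-max scheme}

Call the parameters \emph{admissible} if (H) holds or none of them lies in $\CC$. Write $I=\frac12\|u\|^2-\Phi$. By the Moser--Trudinger inequality, $\Phi$ is smooth and $\nabla\Phi$ is compact. A zero of $\nabla I(u)+tu$ solves the equation with parameters $\rho_i/(1+t)$. So for admissible parameters, Theorem \ref{comp} provides $t_0,R_0>0$ such that
\begin{equation}\label{nozero}
\nabla I(u)+tu\ne0\qquad\text{for }\|u\|\ge R_0,\quad0\le t\le t_0 .
\end{equation}
In particular the critical set of $I$ is compact. Following Lucia \cite{lucia}, we use \eqref{nozero} in place of the Palais--Smale condition.

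\begin{lem}\label{deform}
Let the parameters be admissible. Let $\mathcal U$ be a neighborhood of the set $K_\ell$ of critical points at level $\ell$, possibly empty if $K_\ell$ is. For all small $\varepsilon>0$ there is a flow $\phi_t$ on $X$ that does not increase $I$, fixes the points where $|I-\ell|\ge2\varepsilon$, and is odd if $I$ is even. For each compact $A\subset\{I\le\ell+\varepsilon\}$ and all large $t$,
\[
\phi_t(A\setminus\mathcal U)\subset\{I\le\ell-\varepsilon\},\qquad\phi_t(A)\subset\{I\le\ell-\varepsilon\}\cup\mathcal U .
\]
\end{lem}

\begin{proof}
Let $\tilde I=I+\psi(\|u\|^2/2)$, where $\psi$ is smooth, $\psi=0$ on $[0,R_0^2/2]$, $0\le\psi'\le t_0$ and $\psi(+\infty)=+\infty$. Let $m(u)$ be the distance from $0$ to the segment $[\nabla I(u),\nabla\tilde I(u)]$. By \eqref{nozero} and the compactness of $\nabla\Phi$, every bounded sequence with $m\to0$ has a subsequence converging to a critical point of $I$. The unit vector towards the nearest point of the segment has scalar product at least $m$ with both gradients. A partition of unity then gives a locally Lipschitz field $V$ off the critical set, with $\|V\|\le1$ and both scalar products at least $m/2$. If $I$ is even, we take $V$ odd.

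Let $N_\delta$ be the $\delta$-neighborhood of $K_\ell$, with $N_{4\delta}\subset\mathcal U$. There is $m_0>0$ such that, for small $\varepsilon$, the strip $\{|I-\ell|\le2\varepsilon\}$ has no critical point outside $N_{\delta/2}$, and $m\ge m_0$ on its intersection with $N_{4\delta}\setminus N_\delta$. Take also $2\varepsilon<\delta m_0$. Let $\phi_t$ be the flow of $-\chi V$. Here the cutoff $\chi$ vanishes on $N_\delta$ and off the strip, and equals $1$ on $\{|I-\ell|\le\varepsilon\}\setminus N_{2\delta}$.

Both $I$ and $\tilde I$ are nonincreasing along the flow. So $\psi=\tilde I-I$ is bounded on trajectories starting in $A$ as long as $I\ge\ell-\varepsilon$, and these trajectories remain in a bounded set. On that set $m$ has a positive lower bound in the strip outside $N_{2\delta}$. Hence, within a uniform time, each trajectory reaches $\{I\le\ell-\varepsilon\}$ or $N_{2\delta}$. A crossing of $N_{4\delta}\setminus N_{2\delta}$ within $\{|I-\ell|\le\varepsilon\}$ would lower $I$ by at least $\delta m_0>2\varepsilon$. Both inclusions follow.
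\end{proof}

We now introduce the test functions. Fix a small $r_1>0$. For $\sigma=\sum_lt_l\delta_{y_l}\in\BB_k(\Sigma)$ and $\Lambda\ge1$, put
\[
\varphi_{\sigma,\Lambda}(x)=\log^+\sum_lt_l\,\frac{r_1^4}{\max\{d(x,y_l),r_1/\Lambda\}^4}.
\]
This function depends continuously on $(\sigma,\Lambda)$ in $H^1$. It vanishes for $\Lambda=1$, and it is supported within distance $r_1$ of $\supp\sigma$. With $d_\sigma=d(\cdot,\supp\sigma)$, we have $\varphi_{\sigma,\Lambda}\le4\log^+(r_1/d_\sigma)$ and $|\nabla\varphi_{\sigma,\Lambda}|\le4/\max\{d_\sigma,r_1/\Lambda\}$. Therefore
\begin{equation}\label{test}
\begin{gathered}
\tfrac12\|\varphi_{\sigma,\Lambda}\|^2\le16k\pi\log\Lambda+C,\qquad0\le\int_\Sigma\varphi_{\sigma,\Lambda}\,dV_g\le C,\\
\varphi_{\sigma,\Lambda}\ge4\log\Lambda-\log k\quad\text{on some ball of radius }r_1/\Lambda .
\end{gathered}
\end{equation}

Suppose that no parameter lies in $\CC$. Put $a_1=a$, $a_2=b$ and $k_i=\lfloor a_i^2\rho_i/8\pi\rfloor$, so that
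\[
8k_i\pi<a_i^2\rho_i<8(k_i+1)\pi .
\]
For \eqref{N} set $k_2=0$. When $k_1+k_2\geq1$, we consider two situations.
\begin{itemize}
\item[(A)] $\Sigma$ is not simply connected. Take two disjoint parallel simple closed curves $Y_1,Y_2$ in its interior, representing a nonzero primitive homology class. Then $\Sigma$ retracts onto each of them. Put $d=2k_1+2k_2-1$.
\item[(B)] $\Sigma$ is closed and one of the $k_i$ is zero. Take $Y_1=Y_2=\Sigma$ and $d=3(k_1+k_2)-1$.
\end{itemize}
Let $Y$ be the topological join $\BB_{k_1}(Y_1)*\BB_{k_2}(Y_2)$. By Proposition \ref{known}, $H_d(Y;\mathbb Z_2)\ne0$. We write its points as $(\sigma_1,\sigma_2,s)$ with $s\in[0,1]$, where $\sigma_2$ is forgotten at $s=0$ and $\sigma_1$ at $s=1$. With $\Lambda_1=\Lambda^{1-s}$ and $\Lambda_2=\Lambda^s$, define $\varphi_\Lambda:Y\to X$ by
\[
\varphi_\Lambda(\sigma_1,\sigma_2,s)=\frac1a\,\varphi_{\sigma_1,\Lambda_1}-\frac1b\,\varphi_{\sigma_2,\Lambda_2}.
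\]
A term with $k_i=0$ is omitted, and the average is subtracted if $\Sigma$ is closed. In case (A) we take $r_1$ so small that the two supports are disjoint and avoid $\partial\Sigma$.

\begin{prop}\label{link}
In cases \emph{(A)} and \emph{(B)}, $\max_YI\circ\varphi_\Lambda\to-\infty$ as $\Lambda\to\infty$. Moreover, there are $M>0$ and a continuous map $\Psi:\{I<-M\}\to Y$ such that $\Psi\circ\varphi_\Lambda$ is homotopic to the identity for large $\Lambda$. If instead $k_1=k_2=0$, then $I$ is coercive.
\end{prop}

\begin{proof}
By \eqref{test} and \eqref{lower}, $\log Z_i(\varphi_\Lambda)\ge(2-\varepsilon)\log\Lambda_i-C_\varepsilon$. Hence
\[
I(\varphi_\Lambda)\le\sum_i\Bigl(\frac{16k_i\pi}{a_i^2}-(2-\varepsilon)\rho_i\Bigr)\log\Lambda_i+C_\varepsilon .
\]
For small $\varepsilon$ this proves the first assertion.

For $u\in X$, put $v_1=a|u|$ in the case of \eqref{N}, and $v_1=au^+$, $v_2=bu^-$ in the case of \eqref{T}. Let $f_i=e^{v_i}/\int_\Sigma e^{v_i}dV_g$. By (F1),
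\[
I(u)\ge\sum_i\Bigl(\frac{\|v_i\|^2}{2a_i^2}-\rho_i\log\int_\Sigma e^{v_i}\,dV_g\Bigr)-C .
\]
Since $\int_\Sigma v_i\,dV_g\le C\|u\|$, Proposition \ref{known} gives $I(u)\ge c\|u\|^2-C_\delta$ if every $f_i$ has distance at least $\delta$ from $\BB_{k_i}(\Sigma)$. This proves the last assertion.

For $k_i\ge1$, push measures forward to $Y_i$ and apply the neighborhood retraction onto $\BB_{k_i}(Y_i)$. This defines a continuous map $\pi_i$ on a $\delta_0$-neighborhood of $\BB_{k_i}(\Sigma)$, equal to the identity on $\BB_{k_i}(Y_i)$. For $\delta<\delta_0$ put $w_i=(\delta-\dist(f_i,\BB_{k_i}(\Sigma)))^+$, with $w_i=0$ if $k_i=0$. If $M=M(\delta)$ is large, then $w_1+w_2>0$ on $\{I<-M\}$. Define
\[
\Psi(u)=\Bigl(\pi_1(f_1),\ \pi_2(f_2),\ \frac{w_2}{w_1+w_2}\Bigr).
\]

For $u=\varphi_\Lambda(\sigma_1,\sigma_2,s)$ we have $e^{v_i}=\kappa\,e^{\varphi_{\sigma_i,\Lambda_i}}+O(1)$, with a constant $\kappa\in[c,C]$. So $f_i\to\sigma_i$ uniformly as $\Lambda_i\to\infty$. Choose $\Lambda_0$ such that $\dist(f_i,\sigma_i)<\delta_0$ when $\Lambda_i\ge\Lambda_0$. When $\Lambda_i\le\Lambda_0$, the density $f_i$ is uniformly bounded, so $w_i=0$ if $\delta$ is small enough. Thus, wherever $w_i>0$, the segment from $f_i$ to $\sigma_i$ lies in the domain of $\pi_i$. To obtain the homotopy, first move each $f_i$ along this segment, and then move the third coordinate linearly to $s$. The second step respects the identifications in the join, because $w_2=0$ at $s=0$ and $w_1=0$ at $s=1$.
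\end{proof}

Fix $\Lambda$ large, with $I\circ\varphi_\Lambda<-M-1$, and a mod $2$ cycle $z$ representing a nonzero class in $H_d(Y;\mathbb Z_2)$. Let $\mathscr H$ be the family of singular mod $2$ chains in $X$ with boundary $(\varphi_\Lambda)_*z$. It is nonempty, since $X$ is contractible. Define
\begin{equation}\label{level}
\ell=\inf_{\zeta\in\mathscr H}\ \max_{\supp\zeta}I .
\end{equation}
No chain in $\mathscr H$ lies in $\{I<-M\}$, since applying $\Psi$ would show that $z$ is a boundary. So $-M\le\ell<\infty$. The flow of Lemma \ref{deform} preserves $\mathscr H$, and therefore $\ell$ is a critical value.

\begin{proof}[Proof of Theorems \ref{mainN} and \ref{mainT}]
Suppose first that no parameter lies in $\CC$; here (H) is not needed. If $k_1=k_2=0$, then $I$ has a minimizer. In cases (A) and (B), \eqref{level} gives a solution. Two cases remain: \eqref{N} on a disc with $a=b$, and \eqref{T} on a sphere with $a=b=1$ and $\rho_1,\rho_2\in(8k\pi,8(k+1)\pi)$.

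For these we replace $F_i$ by $(1-s)F_i+sF_i^0$, $0\le s\le1$. In the first case $F_1^0=\cosh at$, and in the second $F_1^0=e^t$ and $F_2^0=e^{-t}$. Properties (F1) and (F2) hold uniformly in $s$. So Section \ref{s3} bounds all solutions along this homotopy, and the Leray--Schauder degree on a large ball does not depend on $s$. In the first case the equation at $s=1$ is odd, so the degree is odd by Borsuk's theorem. In the second case the equation at $s=1$ is \eqref{SG} with constant weights. Its solutions are bounded locally uniformly for $\rho_1,\rho_2\notin8\pi\mathbb N$, by \cite{jwyz,jwy2}. We can thus move the parameters to $\rho_1=\rho_2$, where the equation is odd. In both cases the degree is nonzero and a solution exists.

Now assume (H), and let the parameters be any of those in the statements. Choose $\rho_{i,n}\notin\CC$ increasing to $\rho_i$. For large $n$ the first part gives solutions $u_n$. By Theorem \ref{comp} they are bounded in $L^\infty$. By elliptic estimates, a subsequence converges to a solution with parameters $\rho_i$.
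\end{proof}

For the last theorem we use the cohomological index of a compact free $\mathbb Z_2$-space $A$. This is $\ind A=\sup\{m:\omega^{m-1}\ne0\}$, where $\omega\in H^1(A/\mathbb Z_2;\mathbb Z_2)$ is the class of the double cover. By \cite{fr}, the index is monotone under equivariant maps, continuous and subadditive, and $\ind S^{m-1}=m$. It also has the piercing property: if two closed invariant sets cover $A\times[0,1]$ and contain $A\times\{0\}$ and $A\times\{1\}$ respectively, then their intersection has index at least $\ind A$.

\begin{proof}[Proof of Theorem \ref{mult}]
In all three cases $0$ is a critical point, $I(0)=0$, and
\[
I''(0)[u,u]=\|u\|^2-\Bigl(\sum_i\rho_i\int\alpha^2d\PP_i\Bigr)\int_\Sigma u^2\,dV_g .
\]
Let $E$ be the span of the first $j$ eigenfunctions. Then $I''(0)$ is positive definite on $E^\perp$.

\smallskip

(i) Suppose that $0$ is the only solution. By the implicit function theorem, there is a product $\mathcal V$ of small open balls in $E$ and $E^\perp$ with the following property, for all parameters near $\rho$. On $\mathcal V$, the function $w\mapsto I(v+w)$, $v\in E$, is convex and has an interior minimum point $w(v)$ depending continuously on $v$. Replace $\rho$ by a slightly smaller number outside $\CC$. By Theorem \ref{comp}, all critical points then lie in $\frac12\mathcal V$.

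Take $\ell$ from \eqref{level} in case (B), with $\Lambda$ so large that $\varphi_\Lambda(Y)$ misses $\mathcal V$. Lemma \ref{deform} gives a chain of $\mathscr H$ in $\frac12\mathcal V\cup\{I<\ell\}$. We subdivide it, which leaves the class of $z$ and the value $\ell$ unchanged, and write it as $\zeta_1+\zeta_2$ with $\zeta_1$ in $\frac12\mathcal V$ and $\zeta_2$ in $\{I<\ell\}$. Let $\chi$ be a cutoff supported in $\mathcal V$ and equal to $1$ on $\frac12\mathcal V$. The map $v+w\mapsto v+(1-\chi)w+\chi\,w(v)$ does not increase $I$. After applying it, $\zeta_1$ lies in the graph of $w(\cdot)$.

Now $\partial\zeta_1$ is a $(3k-1)$-cycle in the part of this graph where $I<\ell$. That part is homeomorphic to an open subset of $\R^j$, and $j\le3k-1$, so $\partial\zeta_1$ bounds there. Replacing $\zeta_1$ by a bounding chain gives an element of $\mathscr H$ in $\{I<\ell\}$, a contradiction.

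\smallskip

(ii) and (iii). Here $I$ is even. Let $N=k$ in case (ii) and $N=2k$ in case (iii). Consider the space of $N$-point subsets of an open disc in the interior of $\Sigma$. Let $\xi$ be the vector bundle over it whose fiber at a subset consists of the real functions on that subset. Cohen and Handel \cite{ch} proved that the dual Stiefel--Whitney class $\bar w_{N-\beta(N)}(\xi)$ is nonzero. Restrict $\xi$ to a compact polyhedron on which this class is still nonzero, and let $A$ be its sphere bundle. We write the points of $A$ as unordered families $(y_l,t_l)$ with $\max_l|t_l|=1$; the involution is $t\mapsto-t$. Integration over the fibers of $A/\mathbb Z_2$ sends $\omega^{N-1+i}$ to $\bar w_i(\xi)$. Hence $\ind A\ge2N-\beta(N)$.

In case (iii), replace $A$ by the subset where the median of the $t_l$ is zero. The median is an odd continuous function, so the index drops by at most one. On this subset at most $k$ of the $t_l$ are positive and at most $k$ are negative. Since $\beta(2k)=\beta(k)$, we now have $\ind A\ge m$, where $m=2k-\beta(k)$ in case (ii) and $m=4k-\beta(k)-1$ in case (iii).

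Choose $r_1$ so small that the balls $B_{y_l}(r_1)$ are always disjoint and interior. Define an odd continuous map $\varphi:A\to X$ by
\[
\varphi=\sum_l\operatorname{sgn}(t_l)\,\varphi_{\delta_{y_l},\Lambda^{|t_l|}},
\]
subtracting the average if $\Sigma$ is closed. Let $t_\pm=\max_l(\pm t_l)^+$. Put $t_*=1$ in case (ii) and $t_*=t_++t_-\ge1$ in case (iii). By \eqref{test} and \eqref{lower},
\[
I\circ\varphi\le\bigl(16k\pi-(2-\varepsilon)\rho\bigr)\,t_*\log\Lambda+C_\varepsilon .
\]
Fix $\varepsilon$ small and $\Lambda$ large, so that $I\circ\varphi<0$. Then choose a sphere $S_r=\{\|u\|=r\}$ with $r<\min_A\|\varphi\|$ and $\inf_{S_r\cap E^\perp}I>0$.

We conclude with Benci's pseudo-index \cite{benci}. For a compact symmetric set $B\subset X$, let $\ind^*B$ be the minimum of $\ind(\phi(B)\cap S_r)$ over the odd homeomorphisms $\phi$ of $X$ that fix $\{I\le0\}$ pointwise. Put
\[
\ell_i=\inf_{\ind^*B\ge i}\ \max_BI .
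\]
By the piercing property, the cone $\{s\varphi(y):0\le s\le1,\ y\in A\}$ has pseudo-index at least $m$. A set of pseudo-index greater than $j$ meets $S_r\cap E^\perp$, since otherwise its part in $S_r$ would project oddly into $E\setminus\{0\}$. Hence, if $m>j$,
\[
0<\ell_{j+1}\le\dots\le\ell_m<\infty .
\]
Suppose that $\ell_i=\dots=\ell_{i+p}=\ell$ and $\ind K_\ell\le p$. Choose a symmetric open neighborhood $\mathcal U$ of $K_\ell$ whose closure has index at most $p$, and a set $B\subset\{I\le\ell+\varepsilon\}$ with $\ind^*B\ge i+p$. Then $\ind^*(B\setminus\mathcal U)\ge i$. Lemma \ref{deform} moves this set below the level $\ell$ without changing its pseudo-index, which is impossible. So each of these $\ell_i$ is a critical value, and if two of them coincide there are infinitely many critical points. In either case there are at least $m-j$ pairs of nonzero solutions.
\end{proof}

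\end{document}
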